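\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{The Size Effect in Log-normal Media -- On the Tails of the Maximal Gradient for Random Elliptic Equations in Dimension Two and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an elliptic equation with a log-normal coefficient of Mat\'ern type in a specimen of $L$ correlation lengths, in any dimension $d\ge2$. The specimen fails when the gradient of the solution exceeds a level $b$ somewhere. We determine the logarithm of the failure probability up to constant factors, uniformly in $L$ and $b$. The log-normal tail known in one dimension appears only in the presence of a body force, and only far above the typical value of the maximum. Before that, the tail is stretched exponential, with an exponent that depends on the smoothness of the medium and not on $d$. For a smooth medium, the maximal gradient is of order $(\log L)^{3/2}/(\log\log L)^2$ and is attained next to the boundary, while in the bulk it is of order $(\log L)^{5/4}/(\log\log L)^2$. We also obtain the order of the logarithmic tail of the corrector gradient in stochastic homogenization. For a smooth medium it is $(b\log^2b)^{4/5}$, where the known bound was $\log^2 b$.
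\end{abstract}

\section{Introduction}

A heterogeneous material fails where the local field is largest, and that place is selected from a very large number of microscopic cells. In this paper we determine how large this field is in the standard scalar model. Let $D\subset\R^d$ be a bounded domain and let $D_L=LD$. The unit of length is the correlation length of the medium, so that $L$ is the size of the specimen. We consider
\begin{equation}\label{pde}
-\nabla\cdot(a\nabla v)=f:=L^{-1}p(\cdot/L)\ \text{ in }D_L,\qquad v=Lg(\cdot/L)\ \text{ on }\partial D_L,\qquad a=e^{-\xi},
\end{equation}
where $\xi$ is a stationary Gaussian field. The scaling keeps the macroscopic gradient of order one. Equivalently, the body force $p$ and the boundary values $g$ are applied to the fixed domain $D$, and the correlation length is $1/L$. Our object is the failure probability $P(\max|\nabla v|>b)$.

Liu and Zhou \cite{LZ} derived exact asymptotics of this probability as $b\to\infty$ when $d=1$ and the interval is fixed. There the solution is explicit, failure is caused by one peak of $\xi$ of height about $\log b$, and the tail is of log-normal type. They left higher dimensions open. Liu, Lu and Zhou \cite{LLZ} built an importance sampling scheme on the one-peak picture, conjectured that the picture persists for $d\ge2$, and pointed out that large deviations results were missing there. The regime of small noise is treated in \cite{LLLZ}.

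For large $L$, the best available estimates come from stochastic homogenization. Clozeau, Gloria and Qi \cite{CGQ}, building on \cite{BFO}, proved that the correctors of a log-normal medium and their gradients have tails at most $\exp(-c\log^2b)$. This is optimal for $d=1$ \cite{GQ1}. In the bulk of a specimen, a tail of this form bounds the largest gradient only by $\exp(C\sqrt{\log L})$. Related estimates for other degenerate media are in \cite{AD,BK,GQ2}.

We show that dimensions $d\ge2$ behave differently. We find the order of $\log P(\max|\nabla v|>b)$ for all large $L$ and all $b$ above the typical maximum, both for rough and for smooth media. In a large specimen, a peak of $\xi$ is harmless because the flux passes around it. The critical defect is instead a long insulated wire that ends at a narrow gap. Its cost is a power of $b$, up to logarithms, so that the maximal gradient grows only as a power of $\log L$. Our estimates are sharp up to constant factors in the exponent; we do not identify the constants.

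The upper bound starts from Gaussian isoperimetry, which writes $\xi$ as a typical field plus a perturbation of bounded Cameron--Martin norm. The main step is a deterministic Lipschitz estimate, valid up to the boundary, that is unaffected by the values of the coefficient on a set of small one-dimensional size. It follows the philosophy of large-scale regularity \cite{AL,AS,GNO}, and it uses Sobolev inequalities on well-chosen spheres as in \cite{BS}. The lower bound combines an explicit defect with a complementary energy estimate.

Section \ref{SecApp} describes the applications. Section \ref{SecMain} states the theorems and explains the exponents. The theorems are proved in Section \ref{SecProof}, and the supporting PDE estimates are proved in the supplemental material.

\section{Connections and Applications}\label{SecApp}

\paragraph{Breakdown and the size effect.}
With $g=0$, equation \eqref{pde} describes a clamped membrane under a load, and $\nabla v$ is the strain. With $p=0$ and different constants on two boundary components, it describes a capacitor under an applied voltage or an aquifer between two reservoirs. If failure starts when $|\nabla v|$ reaches a fixed threshold, then by linearity the load that the specimen can carry is proportional to $1/\max|\nabla v|$. Duxbury, Beale and Leath \cite{DBL} predicted that this strength decays as a power of $\log L$ in diluted networks. Critical defects made of two conducting needles \cite{BD} or of a funnel \cite{MG} come from that literature, and our construction is guided by them. Theorem \ref{T2} proves a law of this kind for log-normal media.

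\paragraph{Connection to stochastic homogenization.}
In an infinite medium with mean gradient $e$, the local gradient is $e+\nabla\phi_e$. Here the corrector $\phi_e$ solves $\nabla\cdot a(e+\nabla\phi_e)=0$, and $\nabla\phi_e$ is stationary with mean zero. The homogenized matrix is given by $\bar ae=E[a(e+\nabla\phi_e)]$. For $d=1$ we have $1+\phi'=e^{\xi}/Ee^{\xi}$, which is exactly log-normal. Theorem \ref{T3} gives the tail for $d\ge2$.

\section{Main results}\label{SecMain}

\subsection{The theorems}

Let $\bar v$ solve \eqref{pde} with $a$ replaced by $\bar a$. Then $\bar v=L\bar v_1(\cdot/L)$, where $\bar v_1$ is the solution for $L=1$. We impose the following conditions.

\begin{itemize}
\item[A1] The field $\xi$ is centered, stationary and Gaussian, with integrable covariance. Its spectral density lies between two positive multiples of $(1+|\omega|^2)^{-\nu-d/2}$, where $\nu>0$ and $\nu\ne1,2$.
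\item[A2] The dimension is $d\ge2$, the domain $D$ is bounded, connected and $C^\infty$, and $p\in C^\infty(\overline D)$. The function $g$ is constant on each component of $\partial D$.
\item[A3] The gradient $\nabla\bar v_1$ does not vanish identically on $\partial D$.
\end{itemize}

Condition A1 covers Mat\'ern covariances of any variance; $\nu=1/2$ is the exponential covariance. Condition A3 holds if $\int_Dp\neq0$, by the divergence theorem. It also holds if $p\equiv0$ and $g$ takes at least two values, by Hopf's lemma. Throughout, $c$ and $C$ denote positive constants that depend only on $D$, $p$, $g$ and the law of $\xi$.

We consider the maximum over the specimen and the maximum over its bulk,
\[
G_L=\sup_{D_L}|\nabla v|,\qquad G_L^\circ=\sup\{|\nabla v(x)|:x\in D_L,\ \dist(x,\partial D_L)\ge1\}.
\]
The corresponding exponents are
\[
\alpha=\min(2\nu,2),\qquad\alpha^\circ=\min(2\nu,4).
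\]
Define
\[
b_\alpha(L)=\frac{(\log L)^{1+1/\alpha}}{(\log\log L)^2},\qquad I_\alpha(b)=(b\log^2b)^{\alpha/(\alpha+1)},
\]
and
\[
I_\alpha(b,L)=\begin{cases}\max\{I_\alpha(b),\,(b/L)^\alpha\}&\text{if }p\equiv0,\\[2pt]
\min\{I_\alpha(b),\,\log^2(bL)\}&\text{if }p\not\equiv0.\end{cases}
\]

\begin{theorem}\label{T1}
Under A1--A3, for all $L\ge C$ and all $b\ge Cb_\alpha(L)$,
\[
e^{-CI_\alpha(b,L)}\le P(G_L>b)\le e^{-cI_\alpha(b,L)}.
\]
The same statement holds with $(G_L,\alpha)$ replaced by $(G_L^\circ,\alpha^\circ)$.
\end{theorem}

\begin{theorem}\label{T2}
Under A1--A3, with probability tending to one as $L\to\infty$,
\[
cb_\alpha(L)\le G_L\le Cb_\alpha(L),\qquad cb_{\alpha^\circ}(L)\le G^\circ_L\le Cb_{\alpha^\circ}(L).
\]
In particular, if $\nu>1$, then with probability tending to one every maximizer of $|\nabla v|$ lies within unit distance of $\partial D_L$.
\end{theorem}

\begin{theorem}\label{T3}
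Assume A1 and $d\ge2$, and let $e$ be a unit vector. There are constants $c,C>0$ such that, for all $b\ge C$,
\[
e^{-CI_{\alpha^\circ}(b)}\le P\big(|e+\nabla\phi_e(0)|>b\big)\le e^{-cI_{\alpha^\circ}(b)}.
\]
\end{theorem}

\begin{remark}
For the exponential covariance, $I_\alpha(b)=\sqrt b\,\log b$, and $G_L$ is of order $(\log L/\log\log L)^2$. For all $\nu>2$, the exponents $\alpha/(\alpha+1)$ are $2/3$ at the boundary and $4/5$ in the bulk. When $p\not\equiv0$, the log-normal regime of \cite{LZ,LLZ} begins where $I_\alpha(b)$ reaches $\log^2L$. The failure probability is then already smaller than every power of $1/L$.
\end{remark}

\begin{remark}
The upper bounds use only the upper bound on the spectral density. They therefore hold for the squared exponential covariance, with $\alpha=2$ and $\alpha^\circ=4$. We exclude $\nu=1,2$ because the Sobolev embedding in \eqref{emb} below fails for these values.
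\end{remark}

\subsection{The intuition behind the exponents}

This subsection is heuristic. Suppose that we may deform the medium at a probability cost $e^{-T}$.

A highly conducting wire of length $R$ with an insulating coat carries the potential of its tip to its other end. For this, its contrast must be a power of $R$, so $|\xi|$ must be of order $\log R$ on about $R$ cells. The cost is $R\log^2R$. Hence we can bring two potentials that differ by $R\approx T/\log^2T$ to within unit distance of each other. The length cannot exceed $L$.

The gradient is largest if this difference is then dropped across a thin gap, of width $\eps$. In a rough medium, a feature of size $\eps$ costs $\eps^{-2\nu}$. In a smooth medium it is cheaper to deform a whole cell. Next to the boundary, a slope $1/\eps$ of $\xi$ suffices, at a cost $\eps^{-2}$. In the bulk, $\xi$ needs a saddle with curvature $\eps^{-2}$, at a cost $\eps^{-4}$. Thus $\eps=T^{-1/\alpha}$ or $\eps=T^{-1/\alpha^\circ}$, and the gradient $R/\eps$ is given by
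\[
B_\alpha(T)=T^{1/\alpha}\min\{T/\log^2T,\,L\}
\]
or by $B_{\alpha^\circ}(T)$. The solution of $B_\alpha(T)=b$ is of order $\max\{I_\alpha(b),(b/L)^\alpha\}$.

A body force offers a second mechanism. Each cell produces a flux of order $1/L$, which must leave it. A peak of $\xi$ of height $\log(bL)$ then creates the gradient $b$, at a cost $\log^2(bL)$.

\section{Proofs of the theorems}\label{SecProof}

\subsection{Preliminaries}

Write $\Omega_r(x)=D_L\cap B_r(x)$. Let $c_0$ be so small that a ball of radius $c_0L$ meets at most one component of $\partial D_L$. We fix
\[
\gamma=\frac1{64(d+1)},\qquad\kappa=\frac\gamma{100}.
\]
Put $\nu'=\nu/2$ if $\nu<1$ and $\nu'=1$ if $\nu>1$. The paths of $\xi$ are locally in $C^{\nu'}$.

By A1, the Cameron--Martin space of $\xi$ is $H^s(\R^d)$, $s=\nu+d/2$, with an equivalent norm that we denote by $\|\cdot\|$. Let $\square_n=n+[0,1]^d$ for $n\in\mathbb Z^d$. The Sobolev embedding and the localization property of $H^s$ \cite[Section 2.4.7]{Tr} give
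\begin{equation}\label{emb}
\|h\|^2_{C^{\min(\nu,2)}(\R^d)}+\sum_n\sup_{\square_n}|h|^2\le C\|h\|^2 .
\end{equation}
Localization also gives, for functions whose supports are at mutual distance at least one,
\begin{equation}\label{orth}
\Big\|\sum_ih_i\Big\|^2\le C\sum_i\|h_i\|^2 .
\end{equation}

\begin{lemma}[Borell, Sudakov--Tsirelson \cite{Bo,ST}]\label{LBorell}
If $P(\xi\in A)\ge1/2$, then outside an event of probability at most $e^{-T/2}$ we can write $\xi=\xi_0+h$ with $\xi_0\in A$ and $\|h\|^2\le T$.
\end{lemma}

By the Cameron--Martin theorem, the law of $\xi+h$ has a density $Y_h$ with respect to that of $\xi$, and $E[Y_hY_{h'}]=e^{\langle h,h'\rangle}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{CM}
P(\xi\in B)\ge e^{-\|h\|^2}P(\xi+h\in B)^2 .
\end{equation}

We use the following result of \cite[Lemma 1.6, Theorem 1.8, Proposition 3.3]{CGQ}. It requires an integrable covariance that is H\"older continuous at the origin, and so it applies under A1.

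\begin{lemma}[Clozeau--Gloria--Qi]\label{LCGQ}
The matrix $\bar a$ is symmetric and positive definite. There are correctors $\phi_i$ and skew-symmetric matrix fields $S_i$, with stationary gradients, such that
\[
q_i:=a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot S_i,\qquad-\Delta S_{ijk}=\partial_jq_{ik}-\partial_kq_{ij}.
\]
The variable $\int_{B_1}a|\nabla\phi|^2$ has all moments. If $(\phi,S)$ has mean zero on $B_1(0)$, then every moment of $\|(\phi,S)\|_{L^2(B_1(x))}/\log^{1/2}(2+|x|)$ is bounded uniformly in $x$.
\end{lemma}

Let $\xi_0$ be a path for which these fields exist, let $a_0=e^{-\xi_0}$, and normalize $(\phi,S)$ to have mean zero on $B_1(x)$. We call $\xi_0$ \emph{$(x,R)$-typical} if, for all $r\ge R$,
\begin{equation}\label{typ}
\fint_{B_r(x)}(a_0^{4d}+a_0^{-4d})\le4Ea^{4d},\qquad\sup_{B_r(x)}\big(a_0+a_0^{-1}+|\nabla\phi|+|\phi|+|S|\big)\le r^\kappa .
\end{equation}
The probability that $\xi$ is $(x,R)$-typical does not depend on $x$, and it tends to one as $R\to\infty$. For the first condition, this is the ergodic theorem. For the second, local elliptic estimates turn the $L^2$ norms in Lemma \ref{LCGQ} into suprema over unit balls. Their constants are polynomial in the local $C^{\nu'}$ norm of $\xi$ and in the local suprema of $a^{\pm1}$, all of which have every moment. Markov's inequality and a union bound over unit balls and dyadic $r$ finish the argument.

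We also use the classical bound (see \cite{Tru}) for the solution $v_2\in H^1_0(U)$ of $-\nabla\cdot(a\nabla v_2)=f$ in an open set $U\subset B_r$:
\begin{equation}\label{stamp}
\sup|v_2|\le Cr^2\sup|f|\,\Big(r^{-d}\int_Ua^{-2d}\Big)^{1/(2d)} .
\end{equation}

\subsection{The upper bound}

The next proposition is the key estimate. Notice that $h$ may be as large as $\sqrt R\log R$ at a point, so that the contrast can exceed every power of $R$.

\begin{proposition}\label{PLip}
There are $c_1,R_0>0$ with the following property. Let $x\in\overline{D_L}$ and $R_0\le R\le c_0L$. Let $\xi_0$ be $(x,R)$-typical and $\|h\|^2\le c_1R\log^2R$. If $p\not\equiv0$, assume also that $\sup|h|\le\kappa\log L$. Then the solution $v$ of \eqref{pde} with $a=e^{-\xi_0-h}$ satisfies
\begin{equation}\label{lip}
\osc_{\Omega_r(x)}v\le Cr\qquad(R\le r\le c_0L).
\end{equation}
If $h=0$, then for the same $r$ and all bounded vector fields $\Psi\in H^1_0(\Omega_r(x))$,
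\begin{gather}
\inf_{l\in\R}\int_{\Omega_r(x)}|v-\bar v-l|\le Cr^{d+15/16},\label{L1}\\
\Big|\int(a-\bar a)\nabla v\cdot\Psi\Big|\le Cr^{d-1/3}\big(\|\Psi\|_\infty+r^{1-d/2}\|\nabla\Psi\|_2\big).\label{flux0}
\end{gather}
\end{proposition}

The following lemma passes from oscillations to gradients. Both results are proved in the supplemental material.

\begin{lemma}\label{Lgrad}
Let $T\ge1$, $\|h\|^2\le T$, $\|\xi_0\|_{C^{\nu'}(B_2(x))}\le K$ and $a=e^{-\xi_0-h}$. For $x'\in\Omega_1(x)$,
\[
|\nabla v(x')|\le C_K\Big(T^{1/\alpha}\osc_{\Omega_2(x)}v+\sup_{\Omega_2(x)}|f/a|\Big).
\]
If $\dist(x',\partial D_L)\ge1$, then $\alpha$ may be replaced by $\alpha^\circ$.
\end{lemma}

\begin{proposition}\label{PUp}
For $L\ge C$, $b\ge C$ and $x\in\overline{D_L}$,
\[
P\Big(\sup_{\Omega_1(x)}|\nabla v|>b\Big)\le e^{-cI_\alpha(b,L)} .
\]
If the supremum is restricted to points at distance at least one from $\partial D_L$, then $\alpha$ may be replaced by $\alpha^\circ$.
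\end{proposition}

\begin{proof}
The two cases are identical. Let $T$ be large and $R=C_1T/\log^2T$, where $C_1$ is such that $T\le c_1R\log^2R$. Let $A$ be the set of $(x,R)$-typical paths with $\|\xi_0\|_{C^{\nu'}(B_2(x))}\le K$ and $\sup_{D_L}|\xi_0|\le K\sqrt{\log L}$. For a large constant $K$ we have $P(\xi\in A)\ge1/2$. By Lemma \ref{LBorell}, outside an event of probability $e^{-T/2}$ we have $\xi=\xi_0+h$ with $\xi_0\in A$ and $\|h\|^2\le T$.

Suppose $p\equiv0$. Proposition \ref{PLip} if $R\le c_0L$, and the maximum principle otherwise, give $\osc_{\Omega_2(x)}v\le C\min(R,L)$. Lemma \ref{Lgrad} then gives $|\nabla v|\le CB_\alpha(T)$ on $\Omega_1(x)$. We take $T=cI_\alpha(b,L)$.

Suppose $p\not\equiv0$. If $T\le c\log^2L$, then $\sup|h|\le\kappa\log L$ by \eqref{emb}, and $|f/a|\le C$ on $\Omega_2(x)$. So again $|\nabla v|\le CB_\alpha(T)$. The choice $T=cI_\alpha(b,L)$ is therefore allowed when $b\le L^3$. When $b>L^3$, take $T=c\log^2b$. The maximum principle, \eqref{stamp} and Lemma \ref{Lgrad} give
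\[
|\nabla v|\le CT^{1/\alpha}L\exp\big(K\sqrt{\log L}+C\sqrt T\big)\le b\quad\text{on }\Omega_1(x),
\]
if $c$ is small. In this range $T\ge cI_\alpha(b,L)$.
\end{proof}

\subsection{The lower bound}

We treat two cases together. In the \emph{boundary case}, we fix $x_*\in\partial D$ with $\nabla\bar v_1(x_*)\ne0$ and a small neighborhood $\mathcal U$ of $x_*$ in $\partial D$, and we put $\alpha_*=\alpha$. In the \emph{interior case}, we fix $x_*\in D$ with $\nabla\bar v_1(x_*)\ne0$ and a small ball $\mathcal U$ around it, and we put $\alpha_*=\alpha^\circ$. Such points exist by A3. With a small constant $c_2$, set
\[
R=\min\{T/\log^2T,\,c_2L\},\qquad\eps=T^{-1/\alpha_*}.
\]
If $p\not\equiv0$, we assume throughout this subsection that $T\le c_3\log^2L$, with $c_3$ small.

\begin{proposition}\label{PLow}
For each $x_0\in L\mathcal U$ there is a deterministic $h$, supported in $B_{CR}(x_0)$ and with $\|h\|^2\le CT$, such that the solution $v$ for the coefficient $e^{-\xi-h}$ satisfies
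\[
P\Big(\sup_{\Omega_1(x_0)}|\nabla v|\ge cB_{\alpha_*}(T)\Big)\to1\qquad\text{as }\min(T,L)\to\infty,
\]
uniformly in $x_0$.
\end{proposition}

The proof has three steps. In Step 1 we describe the unperturbed medium and the defect. In Step 2 we compare $v$ with an explicit function in energy. In Step 3 we show that the potential drops across the gap.

\subsubsection{Step 1: the medium and the defect}

Extend $\bar v_1$ and $p$ smoothly across $\partial D$. Near $x_0$ we use coordinates $(t,y)\in\R\times\R^{d-1}$ centered at $x_0$, in which $t=\bar v-\bar v(x_0)$ and $y$ is constant along the integral curves of $\bar a\nabla\bar v$. They come from a fixed flow box at $x_*$ by dilation and translation. Hence they are valid on a region of size $cL$, and the coordinate map and its inverse have uniformly bounded derivatives of each order $\ge1$. In the boundary case we may assume, changing the signs of $p$ and $g$ if necessary, that $D_L$ is locally $\{t>0\}$. All sets below are intersected with $D_L$. Let
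\[
Q=\{|t|<2R,\ |y|<2R\},\qquad\mathcal T=\{|t|<R+2,\ |y|<4\}.
\]
Choose $C_2$ with $Q\subset B_{C_2R/2}(x_0)$, and take $c_2\le c_0/C_2$.

Let $v_0$ be the solution for $a_0=e^{-\xi}$. With probability tending to one, the following hold.
\begin{itemize}
\item[(a)] $\xi$ is $(x_0,R)$-typical. In particular, $a_0^{\pm1}\le CR^\kappa$ on $Q$.
\item[(b)] $|\nabla v_0|\le R^\kappa$ on $\Omega_{C_2R}(x_0)$.
\item[(c)] The oscillation of $\xi$ on $\{|t|,|y|\le1/\log T\}$ is at most one.
\end{itemize}
Here (b) follows from Proposition \ref{PUp} and a union bound over $CR^d$ balls, and (c) from the continuity of $\xi$. We work on this event. Interpolating between \eqref{L1} and (b) gives
\begin{equation}\label{close}
\osc_Q(v_0-\bar v)\le CR^{(d+15/16+d\kappa)/(d+1)}\le CR^{1-2\gamma}.
\end{equation}
Thus the values $V_\pm=v_0(\pm R,0)$ satisfy $V_\pm=v_0(x_0)\pm R+o(R)$. In the boundary case, only the sign $+$ is used.

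The profile of the gap is $k_\eps(t,y)=\Pi(t/\eps,y/\lambda)$. In the boundary case with $\nu>1$, we take
\[
\Pi=t-|y|^2,\qquad\lambda=\sqrt\eps,\qquad\beta=1 .
\]
In all other cases, we take
\[
\Pi=(t^2-|y|^2)(1+t^2+|y|^2)^{\beta/2-1},\qquad\lambda=\eps,\qquad\beta=\begin{cases}2&\text{if }\nu>2,\\ \nu/2&\text{if }\nu<2.\end{cases}
\]
In every case, with $t\ge0$ in the first one,
\begin{equation}\label{prof}
\Pi\le C-c|y|^\beta\ \text{ for }|t|\le1,\qquad\Pi\ge c|t|^\beta-C\ \text{ for }|y|\le1 .
\end{equation}
Define $\mu$ by
\[
e^\mu\lambda^{d-1}/\eps=R^{-\gamma/2},
\]
so that $|\mu|\le C\log T$. Let $\ell=C_3\log T$, with $C_3$ a large constant. Let $\zeta_j$ denote a smooth cutoff with values in $[0,1]$ that equals $1$ on $\{|\cdot|\le j\}$ and $0$ on $\{|\cdot|\ge j+1\}$. We set $h=-k$, so that $a=a_0e^k$, where
\[
k=\zeta_R(t)\big[\zeta_1(y)k_*-(\zeta_3(y)-\zeta_1(y))\ell\big],\qquad k_*=\zeta_1(t)(\mu+k_\eps)+(1-\zeta_1(t))\ell .
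\]
This is a conducting core in $|y|\le1$, an insulating coat in $2\le|y|\le3$, and a gap at $t=0$.

We check that $\|k\|^2\le CT$. The terms without $k_\eps$ are of size $O(\log T)$, with all their derivatives, on $O(R)$ cells. They contribute $CR\log^2T\le CT$. If $\Pi$ is a polynomial, the remaining term has norm at most $C\eps^{-1}$ (boundary case) or $C\eps^{-2}$ (interior case), which is $C\sqrt T$. Otherwise we split it smoothly into dyadic pieces at distance $2^j\eps\le C$ from $x_0$, $j\ge0$. By scaling, the $j$th piece has norm at most $C2^{j\beta}(2^j\eps)^{-\nu}$. Since $\beta<\nu$, the sum is at most $C\eps^{-\nu}=C\sqrt T$.

\subsubsection{Step 2: the energy estimate}

With $\pm$ the sign of $t$, define
\[
\tilde v=v_0+\zeta_2(y)\zeta_{R+1}(t)\min\{|t|/\eps,1\}\,(V_\pm-v_0),\qquad z=v-\tilde v\in H^1_0(D_L).
\]
We shall prove that
\begin{equation}\label{energy}
\int_{D_L}a|\nabla z|^2\le C\mathcal E,\qquad\mathcal E:=a_0(x_0)R^{2-\gamma/2}.
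\end{equation}
By (a), $\mathcal E$ lies between $cR^{2-\gamma/2-\kappa}$ and $CR^{2-\gamma/2+\kappa}$.

\emph{The energy of $\tilde v$ in $\mathcal T$.} We distinguish four regions.
\begin{itemize}
\item On $\{|y|\le2,\ \eps\le|t|\le R+1\}$, the gradient of $\tilde v$ vanishes.
\item On the slab $\{|y|\le3,\ |t|\le\eps\}$, we have $|\nabla\tilde v|\le CR/\eps$ and $e^k\le e^{\mu+k_\eps}+e^{-\ell}$. By \eqref{prof} and (c), the integral of $a_0e^{k_\eps}$ over the slab is at most $Ca_0(x_0)\eps\lambda^{d-1}$. Indeed, the part with $|y|>1/\log T$ is negligible, because $k_\eps\le-T^c$ there. The slab therefore contributes at most $C\mathcal E$.
\item On $\{2\le|y|\le3,\ \eps\le|t|\le R\}$, we have $k=-\ell$ and $|\nabla\tilde v|\le CR$. The contribution is $o(1)$.
\item On the rest of $\mathcal T$, we have $k\le0$ and $|\nabla\tilde v|\le CR^\kappa$. The contribution is at most $CR^{1+3\kappa}$.
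\end{itemize}
Hence $\int_{\mathcal T}a|\nabla\tilde v|^2\le C\mathcal E$.

\emph{A flux that avoids $\mathcal T$.} By integrating $f$ in one direction, choose $F$ with $\nabla\cdot F=f$ and $|F|\le CR/L$ on $Q$, with $F=0$ if $p\equiv0$. Then $j=a_0\nabla v_0+F$ is divergence free in $Q$, and $|j|\le CR^{2\kappa}$. We construct a divergence-free field $j'$ in $Q$ with $|j'|\le CR^{2\kappa}$ and $j'=0$ on $\mathcal T$. It equals $j$ outside a set $\mathcal T'$ of volume at most $CR^{2-\gamma}$, which stays away from $\partial Q\cap D_L$.

For $d\ge3$, let $\Theta(t,y)=\big(t,[1-\zeta_4(y)\zeta_{R+2}(t)]y\big)$. This map sends $Q$ into itself, has a bounded derivative, and is the identity outside a set of volume $CR$. On $\mathcal T$ its derivative has rank $1<d-1$. Identify $j$ with a closed $(d-1)$-form. Its pull-back by $\Theta$ is the required $j'$.

For $d=2$, write $j=\nabla^\perp\Sigma$ in $Q$, with $\Sigma(x_0)=0$. Let $\varphi_m$ be a standard mollifier of width $m=R^{1-\gamma}$. Consider a point of the axis $\{y=0\}$ with $Cm\le|t|\le R+m$. There, \eqref{flux0} and \eqref{close} give
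\[
|\varphi_m*((a_0-\bar a)\nabla v_0)|\le Cm^{-2}R^{5/3}\le CR^{-\gamma},\qquad|\varphi_m*\nabla(v_0-\bar v)|\le CR^{-\gamma}.
\]
Also $|\nabla^2\bar v|\le C/L$, and $|F|\le R^{-\gamma}$ because $R\le\log^2L$ when $p\not\equiv0$. So $\nabla^\perp(\varphi_m*\Sigma)$ is within $CR^{-\gamma}$ of $\bar a\nabla\bar v$, which is tangent to the axis. Therefore $\varphi_m*\Sigma$ varies by at most $Cm$ along each such part of the axis. Since $|\nabla\Sigma|\le CR^{2\kappa}$, we obtain
\[
|\Sigma|\le CmR^{2\kappa}\quad\text{on }\mathcal T'=\{|y|<m,\ |t|<R+m\}.
\]
Take $j'=\nabla^\perp(\theta\Sigma)$, where $\theta=0$ on $\mathcal T$, $\theta=1$ outside $\mathcal T'$, and $|\nabla\theta|\le C/m$.

\emph{Conclusion.} The field $J=a_0\nabla v_0+(j'-j)$ satisfies $-\nabla\cdot J=f$ in $D_L$. As in the hypercircle method \cite{PS}, it follows that $\int a|\nabla z|^2=\int(J-a\nabla\tilde v)\cdot\nabla z$. On $\mathcal T$ we have $J=-F$, and outside $\mathcal T$ we have $a=a_0$ and $\tilde v=v_0$. Hence
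\[
\int a|\nabla z|^2\le\int a^{-1}|J-a\nabla\tilde v|^2\le2\int_{\mathcal T}a|\nabla\tilde v|^2+2\int_{\mathcal T}a^{-1}|F|^2+CR^{2-\gamma+5\kappa}.
\]
The term with $F$ is present only if $p\not\equiv0$. In that case $R\le\log^2L$ and $\sup|k|\le C\sqrt T\le\log L$, so this term is $o(1)$. This proves \eqref{energy}.

\subsubsection{Step 3: the potential drop across the gap}

Let $\langle\cdot\rangle_t$ denote the average over $\{t\}\times\{|y|<\lambda\}$, and let $\Lambda>1$ be a constant. By \eqref{prof} and (c),
\[
\int_{\{\Lambda\eps<t<3,\ |y|<\lambda\}}a^{-1}\le\frac{Ce^{-\mu}\eps\lambda^{d-1}}{a_0(x_0)}\,\big(\tau(\Lambda)+o(1)\big),\qquad\tau(\Lambda)=\int_\Lambda^\infty e^{-cr^\beta}dr .
\]
Here the part with $t>1/\log T$ is negligible, since $k\ge\ell$ there. The Cauchy--Schwarz inequality, \eqref{energy} and the definition of $\mu$ give
\begin{equation}\label{gap}
|\langle z\rangle_{\Lambda\eps}-\langle z\rangle_t|\le CR\big(\tau(\Lambda)+o(1)\big)^{1/2}\qquad(2<t<3).
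\end{equation}

Next we follow the wire to its tip, using \eqref{energy} three more times.
\begin{itemize}
\item On $\{2<t<R,\ |y|<1\}$ we have $k=\ell$. By Poincar\'e's inequality, the averages of $z$ over $\{2<t<3,\ |y|<\lambda\}$ and over $\{R-1<t<R,\ |y|<1\}$ differ by at most $CR\lambda^{(1-d)/2}(R^\kappa e^{-\ell}\mathcal E)^{1/2}=o(1)$.
\item On $\{R-1<t<R+3,\ |y|<1\}$ we have $k\ge0$. So the last average differs from the average over $W_+=\{R+2<t<R+3,\ |y|<1\}$ by at most $C(R^\kappa\mathcal E)^{1/2}=o(R)$.
\item The set $W=Q\setminus\{|t|,|y|\le R+2\}$ is a connected Lipschitz domain of size $R$. It contains $W_+$, and $a=a_0$ on it. Let $z_W$ be the average of $z$ over $W$ in the interior case. Let $z_W=0$ in the boundary case, where $z$ vanishes on $\{t=0\}$. Apply the Sobolev--Poincar\'e inequality on $W$, with exponent $2d/(d-2)$ if $d\ge3$ and $2/\kappa$ if $d=2$. It shows that the average over $W_+$ differs from $z_W$ by at most $CR^\kappa(R^\kappa\mathcal E)^{1/2}=o(R)$.
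\end{itemize}
Together with \eqref{gap}, this gives $|\langle z\rangle_{\Lambda\eps}-z_W|\le R/4$ for a large fixed $\Lambda$. In the interior case the same holds at $-\Lambda\eps$.

On these cross-sections $\tilde v=V_\pm$. Therefore $\langle v\rangle_{\Lambda\eps}-\langle v\rangle_{-\Lambda\eps}\ge R$ in the interior case, and $\langle v\rangle_{\Lambda\eps}-\langle v\rangle_0\ge R/2$ in the boundary case. So $|\nabla v|\ge cR/\eps\ge cB_{\alpha_*}(T)$ at some point of $\Omega_1(x_0)$. This proves Proposition \ref{PLow}.

\subsection{Proof of Theorem \ref{T1}}

Cover $D_L$ by $CL^d$ unit balls and apply Proposition \ref{PUp}. If $b\ge Cb_\alpha(L)$ and $L\ge C$ with $C$ large, then $I_\alpha(b,L)$ exceeds a large multiple of $\log L$. So the factor $CL^d$ is absorbed, and the upper bound follows. The same argument applies to $G_L^\circ$.

Proposition \ref{PLow} and \eqref{CM} give
\begin{equation}\label{locallow}
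P\Big(\sup_{\Omega_1(x_0)}|\nabla v|\ge cB_{\alpha_*}(T)\Big)\ge\tfrac14e^{-CT}
\end{equation}
for large $T$ and $L$. With $T=CI_{\alpha_*}(b,L)$, this proves the lower bound if $p\equiv0$. It also does so if $p\not\equiv0$ and $I_{\alpha_*}(b)\le c\log^2L$.

In the remaining case, $I_{\alpha_*}(b,L)\ge c\log^2(bL)$. Choose $x_1\in D$ with $p(x_1)\ne0$. Testing \eqref{pde} with a fixed bump function in $B=B_1(Lx_1)$ gives
\[
c/L\le\sup_Ba\;\sup_B|\nabla v| .
\]
Thus $G^\circ_L>b$ as soon as $\inf_B\xi\ge\log(CbL)$. By \eqref{CM}, with $h$ a multiple of a bump function, this event has probability at least $e^{-C\log^2(bL)}$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{T2}}

The upper bounds follow from Theorem \ref{T1}. For the lower bounds, let $T=c_4\log L$, so that $B_{\alpha_*}(T)$ is of order $b_{\alpha_*}(L)$. Choose $n\ge\sqrt L$ points of $L\mathcal U$ so far apart that the corresponding defects $h_1,\dots,h_n$ of Proposition \ref{PLow} satisfy \eqref{orth}. Their Gram matrix then has operator norm at most $CT$. Hence $|\langle h_i,h_j\rangle|\le CT$ and $\sum_j|\langle h_i,h_j\rangle|\le CT\sqrt n$. The density $Y=n^{-1}\sum_iY_{h_i}$ satisfies
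\[
E(Y-1)^2=n^{-2}\sum_{i,j}\big(e^{\langle h_i,h_j\rangle}-1\big)\le CTe^{CT}n^{-1/2},
\]
which tends to zero if $c_4$ is small. Let $B$ be the set of paths for which the relevant maximum is at least $cB_{\alpha_*}(T)$. Then
\[
P(\xi\in B)\ge\frac1n\sum_iP(\xi+h_i\in B)-E|Y-1|\to1 .
\]
Finally, if $\nu>1$, then $\alpha^\circ>\alpha$, and so $b_{\alpha^\circ}(L)=o(b_\alpha(L))$.\ \rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{T3}}

Take $D=B_1$ and $g=0$, and choose $p$ so that $\bar v_1=(1-|x|^2)\,e\cdot x$. Denote the solution of \eqref{pde} by $v_L$. Almost surely, $\xi$ is $(0,R)$-typical for some $R$. By \eqref{lip} and Schauder estimates, $v_L-v_L(0)$ is precompact in $C^1_{\rm loc}$ as $L\to\infty$. Every limit $V$ is $a$-harmonic on $\R^d$ and grows at most linearly. By \eqref{L1},
\[
\inf_l\fint_{B_r}|V-e\cdot x-l|\le Cr^{15/16}\qquad(r\ge R).
\]
The Liouville theorem \cite[Theorem 1]{BFO} applies to stationary ergodic coefficients for which $a$ and $a^{-1}$ have all moments. It states that, almost surely, every $a$-harmonic function of growth $O(|x|^{1+\delta})$ with $\delta<1$ has the form $l+e'\cdot x+\phi_{e'}$. Since the correctors are sublinear by \eqref{typ}, we must have $e'=e$. Hence $\nabla v_L\to e+\nabla\phi_e$ locally uniformly, almost surely.

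Put $X_r=\sup_{B_r}|e+\nabla\phi_e|$. Letting $L\to\infty$ in Proposition \ref{PUp}, and in \eqref{locallow} with $x_0=0$, gives
\[
e^{-CI_{\alpha^\circ}(b)}\le P(X_1>b)\le e^{-cI_{\alpha^\circ}(b)}\qquad(b\ge C).
\]
This contains the upper bound of the theorem. For the lower bound, consider the event
\[
\{X_1>2b,\ X_2\le b^2,\ \|\xi\|_{C^{\nu'}(B_2)}\le b\}.
\]
The last two conditions fail with probability at most $Ce^{-cI_{\alpha^\circ}(b^2)}+Ce^{-cb^2}$. So the event has probability at least $e^{-CI_{\alpha^\circ}(b)}$ for large $b$. On it, Schauder estimates on balls of radius $b^{-1/\nu'}$ bound a H\"older seminorm of $\nabla\phi_e$ in $B_{3/2}$ by $b^C$. Thus $|e+\nabla\phi_e|>b$ on a subset of $B_2$ of volume at least $b^{-C}$. Stationarity and Fubini's theorem complete the proof.\ \rule{0.5em}{0.5em}

\newpage
\appendix

\centerline{\bf\LARGE Supplemental Material}

\section{Proof of Proposition \ref{PLip}}

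We place the origin at $x$ and write
\[
\Omega_r=\Omega_r(x),\qquad u=v-\bar v\in H^1_0(D_L),\qquad M(r)=1+r^{-1}\osc_{\Omega_r}v .
\]
Radii range over $R\le r\le CL$, so that $|f|\le C/r$.

Let $Z$ be the union of the cubes $\square_n$ on which $\sup|h|>\kappa\log R$, and let $N$ be one plus their number. By \eqref{emb}, $N\le1+Cc_1R$. We can therefore make $N/R$ as small as we wish by choosing $c_1\le1$ small and $R_0$ large. The constants $C$ below do not depend on this choice. The radii of the spheres $\partial B_\rho$ that meet $Z$ form a set of measure at most $\sqrt dN$. Put $\chi=\min\{1,\dist(\cdot,Z)\}$, so that $|\{\chi<1\}|\le CN$.

Outside $Z$ we have $e^{|h|}\le R^\kappa$. At most $C\|h\|^2$ cubes have $\sup|h|>1$, and so
\[
\int_{B_r\setminus Z}e^{4d|h|}\le Cr^d+CR^{1+4d\kappa}\log^2R\le Cr^d .
\]
Together with \eqref{typ} and \eqref{emb}, this gives
\begin{equation}\label{mom}
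\int_{B_r\setminus Z}(a^{2d}+a^{-2d})\le Cr^d,\qquad\sup_{B_r\setminus Z}a^{\pm1}\le r^{2\kappa},\qquad\|e^{-h}-1\|_{L^2(Z^c)}\le Cr^{1/2+2\kappa}.
\end{equation}

If $p\not\equiv0$, then $a^{-1}\le CL^{2\kappa}$ on $Z\cap B_r$, and $|Z|\le r$. By \eqref{stamp}, the solution $v_2\in H_0^1(\Omega_r)$ of $-\nabla\cdot(a\nabla v_2)=f$ satisfies
\begin{equation}\label{source}
\sup|v_2|\le Cr\cdot\frac rL\big(1+r^{(1-d)/(2d)}L^{2\kappa}\big)\le Cr .
\end{equation}
If $p\equiv0$, then $v_2=0$. Taking $r=CL$ and using the maximum principle, we obtain in both cases
\begin{equation}\label{global}
\osc_{D_L}v\le CL .
\end{equation}

\begin{lemma}\label{Lcacc}
We have $\int_{\Omega_r}a|\nabla v|^2\le Cr^dM(2r)^2$.
\end{lemma}

\begin{proof}
Let $2r\le c_0L$. Take a radial cutoff $\zeta$ for $B_r$ in $B_{2r}$, with $|\nabla\zeta|\le C/r$, whose gradient is supported on spheres that miss $Z$. Let $l$ be the boundary value of $v$ if $B_{2r}$ meets $\partial D_L$, and let $l=v(0)$ otherwise. Testing the equation with $\zeta^2(v-l)$ gives
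\[
\int\zeta^2a|\nabla v|^2\le4\int a|\nabla\zeta|^2(v-l)^2+2\int\zeta^2|f||v-l|\le Cr^dM(2r)^2,
\]
by \eqref{mom}. For larger $r$, cover $D_L$ by a bounded number of balls of radius $c_0L/2$. Repeat the argument in each of them, using \eqref{global}.
\end{proof}

\begin{lemma}\label{Lflux}
For bounded vector fields $\Psi\in H^1_0(\Omega_r)$,
\[
\Big|\int\chi(a-\bar a)\nabla v\cdot\Psi\Big|\le CM(2r)\,r^{d-1/3}\big(\|\Psi\|_\infty+r^{1-d/2}\|\nabla\Psi\|_2\big).
\]
\end{lemma}

\begin{proof}
Normalize the last bracket to be one. The correctors of $a_0$ satisfy
\[
(a-\bar a)\nabla v\cdot e_i=(a-a_0)\nabla v\cdot(e_i+\nabla\phi_i)-a\nabla v\cdot\nabla\phi_i+\nabla v\cdot(\nabla\cdot S_i).
\]
Multiply by $\chi\Psi_i$, sum over $i$ and integrate. In the second term, use the equation for $v$ tested with $\chi\Psi_i\phi_i$. In the third, integrate by parts and use the skew-symmetry of $S_i$. The result is at most
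\[
C\int_{\Omega_r\setminus Z}\Big[|a-a_0|(1+|\nabla\phi|)|\nabla v|+(a|\phi|+|S|)\,|\nabla v|\,|\nabla(\chi\Psi)|+|f||\phi|\Big].
\]
By Lemma \ref{Lcacc} and \eqref{mom}, $\|\nabla v\|_{L^2(\Omega_r\setminus Z)}\le Cr^{d/2+\kappa}M(2r)$. Since $d\ge2$,
\[
\|\nabla(\chi\Psi)\|_2\le r^{d/2-1}+CN^{1/2}\le Cr^{(d-1)/2}.
\]
With \eqref{typ} and the last bound in \eqref{mom}, the total is at most $CM(2r)r^{d-1/2+5\kappa}$.
\end{proof}

\begin{lemma}\label{Lharm}
Suppose that $\psi\in W^{2,2d}(D_L)$ vanishes on $\partial D_L$ and outside $B_r$, and that $\|\nabla\psi\|_\infty+r^{1/2}\|\nabla^2\psi\|_{2d}\le1$. Then
\[
\Big|\int\bar a\nabla u\cdot\nabla\psi\Big|\le C(N/r)^{1/16}r^dM(4r).
\]
\end{lemma}

\begin{proof}
Let $\eta=(N/r)^{1/4}$, and write $M$ for $M(4r)$. With a smooth cutoff, split $\psi=\psi_1+\psi_2$, where $\psi_1=0$ within distance $\eta r$ of $\partial D_L$ and $\psi_2=0$ beyond distance $2\eta r$. Since $|\psi|\le\dist(\cdot,\partial D_L)$, both gradients are bounded by $C$, and $\|\nabla^2\psi_1\|_{2d}\le C\eta^{-1}r^{-1/2}$. The equation for $\bar v$ shows that the integral to be estimated is the sum of
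\begin{align*}
A_1&=\int(1-\chi)\bar a\nabla v\cdot\nabla\psi,&A_2&=\int\chi\bar a\nabla v\cdot\nabla\psi_2-\int f\psi_2,\\
A_3&=\int\chi(\bar a-a)\nabla v\cdot\nabla\psi_1,&A_4&=\int\chi a\nabla v\cdot\nabla\psi_1-\int f\psi_1 .
\end{align*}

In $A_1$, write $v=\bar v+u$. The function $\bar v$ contributes at most $CN$. Let $l=0$ if $B_r$ meets $\partial D_L$, and $l=u(0)$ otherwise, so that $|u-l|\le CrM$ on $\Omega_r$. Integration by parts produces no boundary term and gives
\[
|A_1|\le CN+CrM\int|\nabla\cdot((1-\chi)\bar a\nabla\psi)|\le CrM\big(N+N^{1/2}r^{d/2-1}\big)\le CMNr^{d-1}.
\]

The support of $\psi_2$ has volume at most $C\eta r^d$. By \eqref{mom}, the integral of $a^{-1}$ over the part of this support outside $Z$ is at most $C\eta^{1/2}r^d$. Lemma \ref{Lcacc} gives $|A_2|\le CM\eta^{1/4}r^d$. Lemma \ref{Lflux} gives $|A_3|\le CM\eta^{-1}r^{d-1/3}\le CMr^{d-1/12}$.

For $A_4$ we need a test function that is locally constant on $Z$. Let $Z_i\subset\R$ be the projection of $Z$ on the $i$th axis, so that $|Z_i|\le N$. Define the map $\Phi$ by
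\[
\Phi_i(x)=\int_0^{x_i}1_{\{t\notin Z_i\}}\,dt .
\]
Then $|\Phi(x)-x|\le\sqrt dN\le\eta r/2$. Extend $\psi_1$ by zero. The function $\psi_1\circ\Phi$ is Lipschitz and has compact support in $\Omega_{2r}$. Consider
\[
X=\nabla(\psi_1\circ\Phi)-\chi\nabla\psi_1 .
\]
This field is bounded by $C$ and vanishes almost everywhere on $Z$. The set of points of $B_{2r}$ where $\chi<1$, or where $x_i\in Z_i$ for some $i$, has volume at most $CNr^{d-1}=C\eta^4r^d$. Outside that set, Morrey's inequality gives $|X|\le C\eta^{-1}(N/r)^{1/2}=C\eta$. Hence $\int a|X|^2\le C\eta^2r^d$, by \eqref{mom}. Testing the equation for $v$ with $\psi_1\circ\Phi$, and using Lemma \ref{Lcacc}, we obtain
\[
|A_4|\le\Big|\int a\nabla v\cdot X\Big|+\int|f|\,|\psi_1\circ\Phi-\psi_1|\le CM\eta r^d .
\]
Each of the four bounds is at most $CM(N/r)^{1/16}r^d$.
\end{proof}

\begin{lemma}\label{LDG}
Let $\tau\in(0,1)$ and $R\le r\le c_0L$. If $V\in H^1(\Omega_r)$ is bounded and $a$-harmonic, and vanishes on $\partial D_L\cap B_r$, then
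\[
\sup_{\Omega_{r/2}}|V|\le\tau\sup_{\Omega_r}|V|+C_\tau r^{-d}\int_{\Omega_r}|V| .
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$, and extend $V$ by zero to $B_1$. By homogeneity and symmetry, it suffices to find $\delta=\delta(\tau)>0$ such that $|V|\le1$ and $\int|V|\le\delta$ imply $V\le\tau$ on $B_{1/2}$.

Call $\rho\in(1/2,1)$ \emph{good} if $\partial B_\rho$ misses $Z$ and $V\le\tau/2$ on at least half of $\partial B_\rho$. If $N/R$ and $\delta/\tau$ are small, the other radii have measure at most $1/20$. Choose $1=t_{-1}>t_0>t_1>\cdots$ so that the good radii in $(t_n,t_{n-1})$ have measure $2^{-n-3}$. A set of good radii of positive measure remains below $t_\infty=\lim t_n$, and $t_\infty>1/2$. Put
\[
V_n=\big(V-\tau(1-2^{-n-1})\big)_+,\qquad E_n=\int_{B_{t_n}}a|\nabla V_n|^2 .
\]
Use Caccioppoli's inequality with a cutoff that varies only on the good radii in $(t_0,1)$. With \eqref{mom}, it gives $E_0\le C(\delta/\tau)^{1/2}$.

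From now on, the constants may depend on $\tau$. By Chebyshev's inequality and \eqref{mom}, there is a set of good $\rho\in(t_{n+1},t_n)$, of positive measure, for which
\[
\int_{\partial B_\rho}a|\nabla V_n|^2\le C2^nE_n,\qquad\int_{\partial B_\rho}(a^{2d}+a^{-2d})\le C2^n .
\]
The function $V_n$ vanishes on half of such a sphere. The Sobolev inequality on the sphere and H\"older's inequality give
\[
\|V_n\|^2_{L^{4d/(2d-3)}(\partial B_\rho)}\le C\|\nabla V_n\|^2_{L^{4d/(2d+1)}(\partial B_\rho)}\le C^{n+1}E_n .
\]
So the part of the sphere on which $V_{n+1}>0$ has measure at most $C^{n+1}E_n^{2d/(2d-3)}$. As $V_{n+1}\le1$, it follows that
\[
\int_{\partial B_\rho}aV_{n+1}^2\le C^{n+1}E_n^{(2d-1)/(2d-3)} .
\]
For almost every such $\rho$, testing the equation with $V_{n+1}$ in $B_\rho$ yields
\[
E_{n+1}\le\int_{\partial B_\rho}aV_{n+1}|\nabla V_{n+1}|\le C^{n+1}E_n^{1+1/(2d-3)} .
\]
Thus $E_n\to0$ if $\delta$ is small, and $(V-\tau)_+$ is constant on $B_{t_\infty}$. The constant is zero, since this ball contains good spheres.
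\end{proof}

\begin{proof}[Proof of Proposition \ref{PLip}]
Let $R\le r\le c_0L$. Let $l_r$ be the average of $u$ over $B_r$ if $B_r\subset D_L$, and let $l_r=0$ otherwise. We estimate $u-l_r$ by duality. Let $\varphi=\operatorname{sign}(u-l_r)$ on $\Omega_r$, with its average subtracted in the first case, and let $\varphi=0$ elsewhere. Solve $-\nabla\cdot(\bar a\nabla\psi)=\varphi$ in $D_L$ with zero boundary values. Then
\[
\int_{\Omega_r}|u-l_r|=\int u\varphi=\int\bar a\nabla u\cdot\nabla\psi .
\]
The Green function $\mathcal G$ of this constant-coefficient problem satisfies the classical scale-invariant bounds
\[
|\nabla_{x'}\mathcal G(x,x')|\le C|x-x'|^{1-d},\qquad\mathcal G(x,x')\le C\dist(x',\partial D_L)\,|x-x'|^{1-d}.
\]
In the first case, use the first bound and Poincar\'e's inequality on $B_r$. In the second case, use the second bound. Either way,
\[
|\psi(x)|\le Cr^{d+1}(r+|x|)^{1-d}.
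\]
With a dyadic partition of unity, write $\psi=\sum_{n\ge0}\psi_n$. Here $\psi_n$ is supported in $|x|\le2^{n+1}r$, and also in $|x|\ge2^{n-1}r$ if $n\ge1$. By the local $W^{2,2d}$ estimates up to the boundary \cite[Chapter 9]{GT}, the function $\psi_n/(C2^{-nd}r)$ satisfies the hypotheses of Lemma \ref{Lharm} at radius $2^{n+1}r$. Put $M^*=\sup_{\rho\ge R/2}M(\rho)$, which is finite. Summing over $n$ gives
\begin{equation}\label{dual}
r^{-d-1}\int_{\Omega_r}|u-l_r|\le C\sum_{n\ge0}\Big(\frac N{2^nr}\Big)^{1/16}M^*\le C(N/r)^{1/16}M^* .
\end{equation}

Now apply Lemma \ref{LDG} to $V=v-v_2-l$, with $v_2$ as in \eqref{source}. We take $l=l_r+\bar v(0)$ in the first case, and we let $l$ be the boundary value of $v$ in the second. Then $|V|\le|u-l_r|+Cr$ and $|V|\le CrM(r)$ on $\Omega_r$. For a small fixed $\tau$, Lemma \ref{LDG} and \eqref{dual} give
\[
M(r/2)\le\tfrac12M^*+C+C(N/R)^{1/16}M^* .
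\]
Choose $c_1$ and $R_0$ so that $C(N/R)^{1/16}\le1/4$. By \eqref{global}, $M(\rho)\le C$ for $\rho\ge c_0L/2$. Hence $M^*\le\frac34M^*+C$, which proves \eqref{lip}.

If $h=0$, then $N=1$ and $\chi=1$. In that case \eqref{L1} follows from \eqref{dual}, and \eqref{flux0} follows from Lemma \ref{Lflux}.
\end{proof}

\section{Proof of Lemma \ref{Lgrad}}

Write $\xi=\xi_0+h$, and let $\eps=T^{-1/\alpha}$. By \eqref{emb}, the $C^{\alpha/2}$ norm of $h$ is at most $C\sqrt T=C\eps^{-\alpha/2}$. Rescale $B_\eps(x')$ to the unit ball. The coefficient $a/a(x')$ is then uniformly elliptic and uniformly H\"older continuous, and the boundary values are constant. The interior and boundary $C^1$ estimates \cite[Section 8.11]{GT} give the first claim. They also give the second if $\nu<1$, since then $\alpha^\circ=\alpha$.

Let $\nu>1$ and $\dist(x',\partial D_L)\ge1$. The equation reads $\Delta v=\nabla\xi\cdot\nabla v-f/a$. We remove the large drift by following it. Put $\eps=cT^{-1/\alpha^\circ}$, and let $X$ be a solution of
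\[
X'(t)=\nabla\xi(X(t)),\qquad X(0)=x',\qquad-\eps^2\le t\le0 .
\]
We have $|\nabla\xi|\le C_K\sqrt T$ on $B_2(x)$ and $\alpha^\circ\le4$. So $X$ stays within distance $C_K\sqrt T\eps^2\le1/2$ of $x'$ if $c$ is small. The function $U(t,y)=v(X(t)+y)$ satisfies, for $|y|<\eps$,
\[
\partial_tU-\Delta U=\big[\nabla\xi(X(t))-\nabla\xi(X(t)+y)\big]\cdot\nabla U+(f/a)(X(t)+y).
\]
By \eqref{emb}, the bracket is at most $C_K(1+\sqrt T\eps^{\alpha^\circ/2-1})\le C_K/\eps$. After parabolic rescaling, this is a heat equation with a bounded drift on the unit cylinder. The interior $W^{2,1}_q$ estimate with $q>d+2$ \cite[Chapter VII]{Li} gives
\[
|\nabla v(x')|=|\nabla U(0,0)|\le C_K\Big(\eps^{-1}\osc_{\Omega_2(x)}v+\eps\sup_{\Omega_2(x)}|f/a|\Big),
\]
which is the second claim.\ \rule{0.5em}{0.5em}

\end{document}
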